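\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title[Monodromy of Lagrangian three-manifolds]{The Hamiltonian monodromy of a
weakly exact Lagrangian three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffeomorphisms of a weakly exact Lagrangian $L\subset(M,\omega)$
that extend to Hamiltonian diffeomorphisms of $M$. When $L$ is a closed
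orientable three-manifold, we show that they are all homotopic to the identity.
They are smoothly isotopic to the identity unless $L$ is a non-trivial connected
sum involving one of an explicit family of prism manifolds. We also show that, in
any dimension, Hamiltonian families of weakly exact aspherical Lagrangians are
fibre homotopically trivial.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{HLL}, Hu, Lalonde and Leclercq proved that a Hamiltonian diffeomorphism
preserving a weakly exact Lagrangian acts trivially on its mod $2$ homology.
Porcelli \cite[Question 1.1]{Por} asked which diffeomorphisms of a Lagrangian
arise in this way, and answered the question for weakly exact surfaces. Our first
aim is to treat the next dimension. Our second aim is to study families of
Lagrangians over an arbitrary base.

Throughout, $(M,\omega)$ is a tame symplectic manifold, for instance a closed or a
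Liouville manifold. The Lagrangian $L\subset M$ is closed, connected, of dimension
$n$, and \emph{weakly exact}, meaning that $\omega$ vanishes on $\pi_2(M,L)$. We
write $\pi=\pi_1(L)$. Cohomology has coefficients in $\Z_2$.

\begin{definition}
The Hamiltonian monodromy group $\G_L\subset\Diff(L)$ consists of the restrictions
$\psi^1|_L$, where $(\psi^t)_{t\in[0,1]}$ is a Hamiltonian isotopy of $M$ with
$\psi^0=\mathrm{id}$ and $\psi^1(L)=L$.
\end{definition}

By the Weinstein neighbourhood theorem, $\G_L$ contains the identity component
$\Diff_0(L)$. Without weak exactness it can be larger, as Yau showed for the
Clifford and Chekanov tori \cite{Yau}. In the weakly exact case, Porcelli
\cite{Por} extended the theorem of \cite{HLL} to generalised homology theories,
under orientability assumptions, and to the free loop space of $L$. In particular
$\G_L$ fixes every free homotopy class of loops, and he deduced that its elements
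are homotopic to the identity when $L$ is a surface or is aspherical. For an
irreducible orientable three-manifold, his results and a theorem of Aceto, Bregman,
Davis, Park and Ray \cite{ABDPR} together give $\G_L=\Diff_0(L)$.

A reducible three-manifold has further mapping classes, the \emph{twists} along
embedded spheres. They act trivially on $\pi_1$, on $\pi_2$ and on homology, but
most of them are not homotopic to the identity \cite{Hen}. An example is the twist
along the neck of $T^3\#T^3$. These twists are the real difficulty in dimension
three.

Call a three-manifold \emph{exceptional} if it is a spherical space form $S^3/G$,
where $G$ is not cyclic but has cyclic Sylow $2$-subgroups. These are particular
prism manifolds. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $L$ is orientable and $n=3$. Then every $\varphi\in\G_L$ is homotopic
to the identity. More precisely, $\varphi$ is smoothly isotopic to a (possibly
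empty) product of twists along spheres that split off exceptional prime summands
of $L$.
\end{theorem}

\begin{corollary}\label{cor:main}
If moreover $L$ is prime, or has no exceptional prime summand, then
$\G_L=\Diff_0(L)$.
\end{corollary}

Nothing is assumed about the Maslov class or the Chern classes of $M$, and
$\varphi$ is not assumed to preserve an orientation or a spin structure.

\begin{remark}
Theorem \ref{thm:main} settles the question up to homotopy for all orientable
three-manifolds. Up to isotopy it leaves one case open. The remaining twists are
the diffeomorphisms of Friedman and Witt \cite{FW}, which are homotopic but in
general not isotopic to the identity. Our obstruction is homotopical, and we do not
know whether they can belong to $\G_L$.
\end{remark}

The proof keeps track of the homotopy classes of the boundaries of holomorphic
discs. This part of the argument works in every dimension, and for families.

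\begin{definition}
Let $(B,b_0)$ be a compact connected pointed manifold. A Hamiltonian family over
$B$ is a smooth family $(L_b)_{b\in B}$ of Lagrangians with $L_{b_0}=L$, whose
restriction to each path in $B$ is an exact Lagrangian isotopy. Its total space is
the bundle $\E=\{(b,x): x\in L_b\}$ over $B$.
\end{definition}

\begin{theorem}\label{thm:families}
Suppose that $\pi$ has no non-trivial finite normal subgroup. Then every element of
$\G_L$ induces an inner automorphism of $\pi$. For every Hamiltonian family there
is an isomorphism $\pi_1(\E)\cong\pi\times\pi_1(B)$, compatible with the inclusion
of $L$ and the projection to $B$.
\end{theorem}

\begin{corollary}\label{cor:families}
If $L$ is aspherical, every Hamiltonian family is fibre homotopy equivalent to
$B\times L$.
\end{corollary}

For $B=S^1$, the corollary is the statement of \cite{Por} recalled above. Over
other bases, it is shown in \cite{Por} that the mod $2$ cohomology of $\E$ splits
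when $B$ is, for example, a product of spheres.

\begin{remark}
Several of our ingredients come from earlier work. The invariant $u$ of Section
\ref{sec:discs} is a group ring version of the relative Seidel element of
\cite{HL,HLL}. A closed moduli space mapping to $L$ with odd degree is the main
tool of \cite{Por}. That discs sweeping out a Lagrangian give elements with
centralisers of finite index was exploited by Fukaya \cite{Fuk} and Damian
\cite{Dam}. The role of Sylow $2$-subgroups for twists was found by Hendriks
\cite{Hen}. The invariant of Section \ref{sec:sep} is a variant of the secondary
invariant of four-manifolds in \cite{Tei,KMT}. The main new step is Theorem
\ref{thm:twists}.
\end{remark}

Section \ref{sec:discs} contains the holomorphic curve arguments. Section
\ref{sec:twists} is purely topological and deals with mapping tori of twists. The
results above are proved in Section \ref{sec:proofs}.

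\section{Boundaries of holomorphic discs}\label{sec:discs}

\subsection{The moduli spaces}

We use the standard theory of the perturbed Cauchy--Riemann equation, for which we
refer to \cite[\S\S8--9]{Sei} and \cite[\S2]{HLL}. Fix a compatible almost complex
structure $J$ for which $M$ is tame, a Hamiltonian family over $B$, and a base
point $x_0\in L$. Let $D$ be the closed unit disc, and let
$\beta:(\partial D,1)\to(B,b_0)$ be a smooth loop. Put
\[
T_\beta=\{(z,x): z\in\partial D,\ x\in L_{\beta(z)}\}\subset D\times M .
\]
Since the isotopy $L_{\beta(z)}$ is exact, there is a one-form $K$ on $D$, with
values in functions supported in a fixed compact subset of $M$, such that the
closed form $\Omega=\omega+dK$ on $D\times M$ vanishes on $T_\beta$. Let $X_K$ be
the corresponding form with values in Hamiltonian vector fields. We consider maps
$\sigma:D\to M$ satisfying
\begin{equation}\label{eq:CR}
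(d\sigma-X_K)^{0,1}=0,\qquad \sigma(z)\in L_{\beta(z)}\ \text{ for }z\in\partial D .
\end{equation}
Let $\M_j(\beta)$ be the set of solutions for which the bundle pair
$(\sigma^*TM,\,T_{\sigma(z)}L_{\beta(z)})$ has Maslov index $j$. Let
$\ev:\M_j(\beta)\to L$ be evaluation at $1$.

\begin{lemma}\label{lem:compact}
For generic $K$, the space $\M_j(\beta)$ is a closed manifold of dimension $n+j$.
It is empty for all but finitely many $j$.
\end{lemma}

\begin{proof}
Transversality is achieved by varying $K$ in the interior of $D$, and the dimension
is given by the Riemann--Roch formula. The sequence
\[
\pi_2(M,L)\longrightarrow\pi_2(D\times M,T_\beta)\longrightarrow\pi_2(D,\partial D)
\]
is exact \cite[\S2.2]{HLL}. So the graphs of two solutions, once homotoped through
a common base point, differ by a class in $\pi_2(M,L)$. By weak exactness, $\Omega$
has the same integral over all these graphs. The energy of a solution differs from
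this integral by a curvature term, which is bounded in terms of $K$. Hence all
solutions satisfy the same energy bound, and by tameness they stay in a compact
set. A bubble would be a non-constant holomorphic sphere, or a non-constant
holomorphic disc with boundary on some $L_b$. Each $L_b$ is Hamiltonian isotopic to
$L$, so weak exactness excludes both. Gromov compactness now shows that the union
of all the $\M_j(\beta)$ is compact.
\end{proof}

These manifolds need not be connected, and we never need to orient them.

\subsection{A unit in the group ring}

Let $\Pi\to L$ be the covering space whose fibre over $y$ is the group
$\pi_1(\E,y)$. The group $\pi$ acts on the fibre over $x_0$ by conjugation. The
boundary of a solution is a loop $z\mapsto(\beta(z),\sigma(z))$ in $\E$, based at
$\sigma(1)$. This defines a lift of $\ev$,
\[
\partial:\M_0(\beta)\longrightarrow\Pi .
\]
Both sides are $n$-manifolds and the source is closed. So $\partial$ has a mod $2$
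degree over each component of $\Pi$. The degree vanishes except on finitely many
components, and these are compact. For $g\in\pi_1(\E,x_0)$, let $d_g$ be the degree
over the component containing $g$, and set
\[
u(\beta)=\sum_g d_g\,g\ \in\ \Z_2[\pi_1(\E,x_0)] .
\]
By construction, this sum is finite, it commutes with the image of $\pi$, and its
support projects to $[\beta]\in\pi_1(B)$. If $x_0$ is a regular value of $\ev$,
then $u(\beta)$ is just the sum of the boundaries of the solutions with
$\sigma(1)=x_0$. In particular, $u$ is natural under pull-back of families.

\begin{proposition}\label{prop:hom}
The element $u(\beta)$ depends only on $[\beta]$, and $u$ is a homomorphism from
$\pi_1(B)$ to the group of units of $\Z_2[\pi_1(\E)]$.
\end{proposition}

\begin{proof}
The proof of Lemma \ref{lem:compact} applies to a generic one-parameter family of
pairs $(\beta,K)$. It gives a compact cobordism over $\Pi$, so the degrees $d_g$ do
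not change. For the constant loop, take $K=0$. The solutions are then the constant
discs, which are regular. Hence $u(1)=1$.

Now let $\beta$ and $\beta'$ be constant near $1$. Choose $K$ and $K'$ vanishing
near $1$, and generic enough that the evaluation maps of the two loops are
transverse. Glue the two discs at their base points, inserting a strip of length
$R$. With a base point halfway along the appropriate side of the strip, we obtain a
problem \eqref{eq:CR} for the loop $\beta\beta'$. There is no bubbling, so as
$R\to\infty$ its solutions subconverge to pairs $(\sigma,\sigma')$ with
$\sigma(1)=\sigma'(1)$. For large $R$, the gluing theorem at a boundary node
(\cite[\S4]{BC}, \cite[Ch.~7]{FOOO}) says that $\M_0(\beta\beta')$ is regular, and
identifies it with the closed manifold
\begin{equation}\label{eq:fibre}
\coprod_j\ \M_j(\beta)\times_L\M_{-j}(\beta') .
\end{equation}
Under this identification, $\partial$ is uniformly close, hence homotopic, to the
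map $(\sigma,\sigma')\mapsto\partial\sigma\cdot\partial\sigma'$.

To compute the degrees of this last map, choose $y\in L$ which is a regular value
of all the evaluation maps of $\beta$ and $\beta'$. Moduli spaces of negative
Maslov index have dimension less than $n$, so they miss $y$. Thus only the term
$j=0$ of \eqref{eq:fibre} has points over $y$. These points are all the pairs with
$\sigma(1)=\sigma'(1)=y$, and they are regular. Summing over them gives
$u(\beta\beta')=u(\beta)u(\beta')$.
\end{proof}

\subsection{From discs to the monodromy}

Let $\varphi=\psi^1|_L\in\G_L$, with $\psi^t$ independent of $t$ near $0$ and $1$.
The Lagrangians $\psi^t(L)$ form a Hamiltonian family over $S^1$, and every
Hamiltonian family over $S^1$ arises in this way up to reparametrisation. The map
$(t,x)\mapsto(t,\psi^t(x))$ identifies the total space with the mapping torus
\[
T_\varphi=[0,1]\times L\,/\,(1,x)\sim(0,\varphi(x)).
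\]
Put $\Gamma=\pi_1(T_\varphi)$, and choose $t\in\Gamma$ lying over the generator of
$\pi_1(S^1)$. Then $\Gamma=\pi\rtimes\langle t\rangle$, and conjugation by $t$
represents the outer class of $\varphi_*^{\pm1}$. Let $u\in\Z_2[\Gamma]$ be the
unit attached to the generator. It is supported on $\pi t$, its inverse is
supported on $\pi t^{-1}$, and both commute with $\pi$.

\begin{proposition}\label{prop:monodromy}
Let $\varphi\in\G_L$.
\begin{enumerate}
\item There are a closed connected $n$-manifold $N$ and a map
$F:S^1\times N\to T_\varphi$ over $S^1$ whose mod $2$ degree is non-zero.
\item If $L$ is orientable, $\varphi$ preserves the orientation.
\item The map $\varphi$ fixes every conjugacy class of $\pi$.
\item If $\pi$ has no non-trivial finite normal subgroup, then $u$ is a single
element of $\Gamma$, and $\varphi_*$ is inner.
\end{enumerate}
\end{proposition}

Parts (1) and (3) can be found in \cite{Por}, with different proofs.

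\begin{proof}
(1) The augmentation of $u$ is the mod $2$ degree of $\ev:\M_0\to L$. It is
non-zero because $u$ is a unit. Let $N$ be a component of $\M_0$ on which $\ev$ has
non-zero degree, and put $F(z,\sigma)=(z,\sigma(z))$. A map over $S^1$ has the same
degree as its restriction to a fibre.

(2) Take $\sigma\in N$. Its Maslov index is even, so the vertical tangent bundle of
$T_\varphi$ is orientable along the section $F(\cdot,\sigma)$. This means that
$\varphi$ preserves the orientation.

(3) Write $u=at$, where $a$ is a unit of $\Z_2[\pi]$. For $h\in\pi$, the relation
$uh=hu$ reads $tht^{-1}=a^{-1}ha$. The linear map from $\Z_2[\pi]$ to the vector
space spanned by the conjugacy classes is a trace. So $tht^{-1}$ and $h$ are
conjugate in $\pi$.

(4) Let $\Delta\subset\pi$ be the subgroup of elements whose centraliser has finite
index. Since $\pi$ has no non-trivial finite normal subgroup, $\Delta$ is
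torsion-free abelian \cite[\S4.1]{Pas}. The supports of $u$ and $u^{-1}$ are finite
and invariant under conjugation by $\pi$. So each of their elements commutes with a
finite index subgroup of $\pi$. Choose $s$ in the support of $u$. Then $us^{-1}$
and $su^{-1}$ lie in $\Z_2[\Delta]$, and their product is $1$. Order the group
$\Delta$. Comparing the largest and the smallest terms of this product shows that
$us^{-1}$ has only one term. Hence $u=s$ is an element of $\pi t$ which commutes
with $\pi$. So conjugation by $t$ is an inner automorphism of $\pi$.
\end{proof}

\section{Mapping tori of sphere twists}\label{sec:twists}

In this section $L$ is any closed connected oriented three-manifold.

\subsection{Twists}

Write $L=P_1\#\cdots\#P_k\,\#\,m(S^1\times S^2)$, where the $P_i$ are irreducible
and different from $S^3$. Let $P_i^\circ$ be $P_i$ minus an open ball. We build $L$
from a three-sphere $Y$ with $k+2m$ holes. Each $P_i^\circ$ is joined to $Y$ by a
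neck $S^2\times[0,1]$. The remaining holes are joined in pairs by $m$ handles
$S^2\times[0,1]$.

The twist of $S^2\times[0,1]$ rotates $S^2\times\{r\}$ about a fixed axis, through
an angle which equals $0$ near $r=0$ and $2\pi$ near $r=1$. It fixes pointwise the
arc $\{\text{north pole}\}\times[0,1]$, which we call the \emph{polar arc}.
Extending by the identity, we obtain twists $\tau_1,\dots,\tau_k$ in the necks and
$\rho_1,\dots,\rho_m$ in the handles. They commute, and their squares are isotopic
to the identity. We use the following known facts.

\begin{theorem}\label{thm:known}
Let $\varphi$ be an orientation preserving diffeomorphism of $L$.
\begin{enumerate}
\item If $L$ is irreducible and $\varphi$ fixes every free homotopy class of loops,
then $\varphi$ is isotopic to the identity \cite[Theorem 1.2]{ABDPR}.
\item If $\varphi$ induces an inner automorphism of $\pi$, then it is isotopic to a
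product
\begin{equation}\label{eq:product}
\tau_1^{\epsilon_1}\cdots\tau_k^{\epsilon_k}\,
\rho_1^{\delta_1}\cdots\rho_m^{\delta_m},\qquad \epsilon_i,\delta_j\in\{0,1\}.
\end{equation}
Moreover, $\tau_1\cdots\tau_k$ is isotopic to the identity. See \cite{McC},
\cite[\S2]{HW} and \cite[\S2.2]{CT}.
\item If $\pi_1(P_i)$ is finite with cyclic Sylow $2$-subgroups, then $\tau_i$ is
homotopic to the identity \cite{Hen}. If $P_i$ is a lens space, then $\tau_i$ is
isotopic to the identity \cite{FW}.
\end{enumerate}
\end{theorem}

By the sphere theorem and geometrisation, each $P_i$ is aspherical or a spherical
space form. In the second case, the Sylow $2$-subgroups of its fundamental group
are cyclic or generalised quaternion. We call $P_i$ \emph{rigid} if it is
aspherical, or spherical with generalised quaternion Sylow $2$-subgroups. Thus each
$P_i$ is rigid, exceptional, or a lens space. The rest of this section proves the
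following statement.

\begin{theorem}\label{thm:twists}
Let $\varphi$ be the product \eqref{eq:product}. Let $N$ be a closed connected
three-manifold, orientable or not, and let $F:S^1\times N\to T_\varphi$ be a map
over $S^1$ of non-zero mod $2$ degree. Then all the $\delta_j$ vanish, and
$\epsilon_i$ takes the same value on all rigid summands.
\end{theorem}

We write $T=T_\varphi$ and $W=S^1\times N$. By hypothesis, $F^*:H^4(T)\to H^4(W)$
is an isomorphism. We will use the following property of $W$:
\begin{equation}\label{eq:squares}
\Sq^2x=x^2=0\qquad\text{for all }x\in H^2(W).
\end{equation}
Indeed, write $x=y+\theta w$, where $y\in H^2(N)$, $w\in H^1(N)$ and $\theta$
generates $H^1(S^1)$. Then $x^2=y^2+\theta^2w^2$, and both terms vanish for
dimension reasons. Property \eqref{eq:squares} is what allows us to work without
any orientation or spin structure on the moduli space.

\subsection{Non-separating spheres}

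Suppose that $\delta_j=1$. Close up the polar arc of the $j$-th handle by an arc in
$Y$, to get an embedded circle $c$. The map $\varphi$ fixes $c$ pointwise. It acts
on the normal planes of $c$ by a loop of rotations of degree $\pm1$. So
$S^1\times c$ is an embedded torus in $T$ with normal Euler number $\pm1$. Its
Poincar\'e dual $x\in H^2(T)$ satisfies $x^2\neq0$. Then $(F^*x)^2\ne0$, which
contradicts \eqref{eq:squares}. Hence all the $\delta_j$ vanish.

\subsection{Separating spheres}\label{sec:sep}

For the necks we need a secondary invariant. Let $E$ be the homotopy fibre of
$\Sq^2:K(\Z_2,3)\to K(\Z_2,5)$. Since $\Sq^2$ is a stable operation, $E$ is an
infinite loop space. So $h(X)=[X,E]$ is an abelian group for each CW complex $X$,
and there is a natural exact sequence
\begin{equation}\label{eq:exact}
H^2(X)\xrightarrow{\ \Sq^2\ }H^4(X)\xrightarrow{\ e\ }h(X)\longrightarrow
H^3(X)\xrightarrow{\ \Sq^2\ }H^5(X).
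\end{equation}
If $X$ has dimension three, then $h(X)=H^3(X)$. For $X=W$, the map $e$ is injective
by \eqref{eq:squares}.

Let $\iota:S^3\to E$ generate $\pi_3(E)=\Z_2$, and let $\eta$ generate
$\pi_4(S^3)$. The map $\iota$ does not extend over the mapping cone of $\eta$,
because $\Sq^2$ is non-zero on the three-dimensional class of that cone. So
$\iota\eta$ is the non-zero element of $h(S^4)=e(H^4(S^4))$.

Since $\varphi$ is the identity on $P_i^\circ$, the manifold $T$ contains
$S^1\times P_i^\circ$. Let
\[
f_i:T\longrightarrow P_i^\circ/\partial P_i^\circ\cong P_i
\]
be the projection on $S^1\times P_i^\circ$, and constant elsewhere. Let $v_i$ be
the generator of $h(P_i)=H^3(P_i)$, and put
\[
\xi_i=f_i^*v_i\in h(T).
\]
We first show that these classes detect the exponents $\epsilon_i$.

\begin{lemma}\label{lem:differ}
If $\epsilon_1\neq\epsilon_2$, then $\xi_1-\xi_2=e(\mu)$, where $\mu$ is the
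generator of $H^4(T)$.
\end{lemma}

\begin{proof}
Choose an interior point $p_i\in P_i^\circ$. Let $c_i:T\to S^3$ be $f_i$ followed
by the degree one map that collapses the complement of a small ball around $p_i$.
Then $\xi_i=[\iota c_i]$. Under the Pontryagin--Thom correspondence, $c_i$ is the
circle $S^1\times\{p_i\}$, framed by a constant positive frame of $T_{p_i}L$.

Join $p_1$ to $p_2$ by an embedded arc $a:[0,1]\to L$ which crosses the first two
necks along their polar arcs, and meets no other neck or handle. Choose a positive
frame $(e_0,e_1,e_2)$ along $a$, with $e_0$ tangent to $a$ and, in the necks, with
$e_1,e_2$ tangent to the spheres. The map $\varphi$ fixes $a$ pointwise. Its
derivative at $a(r)$ fixes $e_0$, and acts on the plane of $e_1,e_2$ by a rotation
$R_{\vartheta(r)}$. Here $\vartheta$ is continuous, $\vartheta(0)=0$ and
$\vartheta(1)=\pm2\pi$, because exactly one of the two necks is twisted. The frames
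\[
\big(e_0,\ R_{-s\vartheta(r)}e_1,\ R_{-s\vartheta(r)}e_2\big),\qquad s\in[0,1],
\]
close up in $T$ to a normal framing of the circle $S^1\times\{a(r)\}$. As $r$
varies, they give a framed isotopy. It starts at the framed circle of $c_1$. It
ends at the circle of $c_2$, with its framing changed by the generator of
$\pi_1(SO(3))$.

Up to framed cobordism, this change of framing is the same as adding a disjoint
framed circle, contained in a ball, which represents $\eta$ (see \cite{KMT}). So
$[c_1]=[c_2]+[\eta q]$ in stable cohomotopy, where $q:T\to S^4$ has degree one. As
$E$ is an infinite loop space, $\iota$ induces a homomorphism from stable
cohomotopy to $h$. Hence $\xi_1-\xi_2=q^*[\iota\eta]=e(\mu)$.
\end{proof}

Next we show that, for a rigid summand, $v_i$ comes from the fundamental group. Put
$G_i=\pi_1(P_i)$, and let $\kappa_i:P_i\to BG_i$ be the classifying map.

\begin{lemma}\label{lem:lift}
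If $P_i$ is rigid, then $v_i=\kappa_i^*\alpha_i$ for some $\alpha_i\in h(BG_i)$.
\end{lemma}

\begin{proof}
If $P_i$ is aspherical, $\kappa_i$ is a homotopy equivalence. Otherwise, the
fibration $S^3\to P_i\to BG_i$ gives an exact sequence
$H^3(BG_i)\to H^3(P_i)\to H^3(S^3)$. The second map vanishes, because $G_i$ has
even order. So the generator of $H^3(P_i)$ is $\kappa_i^*a$ for some
$a\in H^3(BG_i)$. By \eqref{eq:exact}, it suffices to show that $\Sq^2a=0$.

This can be checked on a Sylow $2$-subgroup $Q$, since restriction to $Q$ is
injective. By \cite[\S IV.2]{AM}, we have $H^*(BQ)=\Z_2[x,y,w]/I$, with $|x|=|y|=1$
and $|w|=4$. The ideal is $I=(x^2+xy+y^2,\ x^2y+xy^2)$ if $|Q|=8$, and
$I=(xy,\ x^3+y^3)$ otherwise. In both cases, every polynomial in $x,y$ that is
homogeneous of degree at least four vanishes. Now $a|_Q$ is a cubic in $x,y$. By
the Cartan formula, $\Sq^2(a|_Q)$ is a quintic in $x,y$, so it is zero.
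\end{proof}

\begin{lemma}\label{lem:agree}
If $P_1$ and $P_2$ are rigid, then $F^*\xi_1=F^*\xi_2$.
\end{lemma}

\begin{proof}
Take the base point $x_0$ in $Y$. The group $\pi$ is generated by loops that cross
necks and handles only along polar arcs, and $\varphi$ fixes these loops pointwise.
So $\pi_1(T)=\pi\times\langle t\rangle$, where $t$ is the class of
$S^1\times\{x_0\}$. Each $f_i$ is constant on this circle.

Let $F_0:N\to L$ be the restriction of $F$ to the base fibre. It has non-zero mod
$2$ degree. So it is onto, and it does not lift to a non-compact connected covering
of $L$. Choose $y_0\in F_0^{-1}(x_0)$. Then the image of $\pi_1(N,y_0)$ has finite
index in $\pi$. The loop $F(\cdot,y_0)$ commutes with this image, and its class has
the form $gt$ with $g\in\pi$. Hence the centraliser of $g$ has finite index in
$\pi$.

On the other hand, $\pi=G_1*G'$ with $|G_1|>2$ and $G'\ne1$. The centraliser of a
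non-trivial element of a free product is infinite cyclic, or is conjugate into a
factor. Such a subgroup has infinite index in $\pi$: the factors do, and $\pi$
contains a free group of rank two. Therefore $g=1$.

It follows that $\kappa_if_iF:S^1\times N\to BG_i$ is trivial on $\pi_1(S^1)$. As
$BG_i$ is aspherical, this map is homotopic to $\kappa_if_iF_0\,p$, where
$p:W\to N$ is the projection. By Lemma \ref{lem:lift}, for $i=1,2$,
\[
F^*\xi_i=(\kappa_if_iF)^*\alpha_i=p^*(f_iF_0)^*v_i .
\]
The map $f_iF_0:N\to P_i$ has non-zero mod $2$ degree. So $(f_iF_0)^*v_i$ is the
generator of $h(N)=H^3(N)$, for both values of $i$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:twists}}
We have seen that the $\delta_j$ vanish. Suppose that two rigid summands, say $P_1$
and $P_2$, have different exponents. Lemmas \ref{lem:differ} and \ref{lem:agree}
give
\[
e(F^*\mu)=F^*\xi_1-F^*\xi_2=0 .
\]
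But $F^*\mu\neq0$, and $e$ is injective on $H^4(W)$. This is a contradiction. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
Let $\varphi\in\G_L$. By Proposition \ref{prop:monodromy}, it preserves the
orientation and every free homotopy class of loops. If $L$ is irreducible, then
$\varphi$ is isotopic to the identity by Theorem \ref{thm:known}(1).

Otherwise, $\pi$ is infinite cyclic or a non-trivial free product, so it has no
non-trivial finite normal subgroup. By Proposition \ref{prop:monodromy}(4) and
Theorem \ref{thm:known}(2), $\varphi$ is isotopic to a product \eqref{eq:product}.
Isotopic diffeomorphisms have mapping tori that are isomorphic over $S^1$. So
Theorem \ref{thm:twists} applies, with the map $F$ of Proposition
\ref{prop:monodromy}(1). It shows that all the $\delta_j$ vanish, and that the
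rigid summands have a common exponent. After multiplying by $\tau_1\cdots\tau_k$ if
necessary, this exponent is zero.

By Theorem \ref{thm:known}(3), the twists of the lens space summands can be removed
by an isotopy. Only twists of exceptional summands remain, and these are homotopic
to the identity by the same theorem. This proves Theorem \ref{thm:main}. The
corollary follows, since a prime manifold is either irreducible or
$S^1\times S^2$. \qed

\subsection{Proof of Theorem \ref{thm:families}}
The first assertion is Proposition \ref{prop:monodromy}(4). Now consider any
Hamiltonian family, and apply that proposition to its pull-back by a loop $\beta$.
By naturality, $u(\beta)$ is a single element of $\pi_1(\E)$. By Proposition
\ref{prop:hom}, $u$ is therefore a homomorphic section of $\pi_1(\E)\to\pi_1(B)$,
and its image commutes with the image of $\pi$. It remains to show that
$\pi\to\pi_1(\E)$ is injective, that is, that the boundary map $\pi_2(B)\to\pi$ is
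trivial.

Let $z\in\pi$ be the image of a smooth map $S^2\to B$. Precompose it with a smooth
degree one map $T^2\to S^2$ that sends the one-skeleton to the base point. Let
$\E'$ be the pulled back family over $T^2$. As $\pi_2(T^2)=0$, the group $\pi$
injects into $\pi_1(\E')$. The family is constant over the one-skeleton. So the
point $x_0$ gives lifts $\tilde a,\tilde b\in\pi_1(\E')$ of the generators $a,b$ of
$\pi_1(T^2)$, and these lifts commute with $\pi$. Their commutator is the
obstruction to extending this section over the two-cell, so
$[\tilde a,\tilde b]=z^{\pm1}$.

The elements $u(a)$ and $u(b)$ of $\pi_1(\E')$ are also lifts of $a$ and $b$ that
commute with $\pi$. Hence they differ from $\tilde a$ and $\tilde b$ by elements of
the centre of $\pi$, and these elements are central in $\pi_1(\E')$. Therefore
\[
z^{\pm1}=[\tilde a,\tilde b]=[u(a),u(b)]=u([a,b])=1 .
\]
This proves the theorem. \qed

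\subsection{Proof of Corollary \ref{cor:families}}
The fundamental group of a closed aspherical manifold is torsion-free, so Theorem
\ref{thm:families} applies. Since $L$ is aspherical, the projection
$\pi_1(\E)\to\pi$ is induced by a map $r:\E\to L$. The restriction of $r$ to the
fibre $L$ induces the identity of $\pi$, so it is a homotopy equivalence. Together
with the projection to $B$, the map $r$ gives a map $\E\to B\times L$ over $B$
which is a homotopy equivalence on each fibre. By Dold's theorem \cite{Dold}, it is
a fibre homotopy equivalence. \qed

\begin{thebibliography}{ABDPR}

\bibitem[ABDPR]{ABDPR} P.~Aceto, C.~Bregman, C.~W.~Davis, J.~Park and A.~Ray,
\emph{Isotopy and equivalence of knots in 3-manifolds}, arXiv:2007.05796.

\bibitem[AM]{AM} A.~Adem and R.~J.~Milgram, \emph{Cohomology of finite groups},
second edition, Springer, 2004.

\bibitem[BC]{BC} P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian
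submanifolds}, arXiv:0708.4221.

\bibitem[CT]{CT} L.~Chen and B.~Tshishiku, \emph{Nielsen realization for sphere
twists on 3-manifolds}, arXiv:2204.04820.

\bibitem[Dam]{Dam} M.~Damian, \emph{On the topology of monotone Lagrangian
submanifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[Dol]{Dold} A.~Dold, \emph{Partitions of unity in the theory of
fibrations}, Ann. of Math. 78 (1963).

\bibitem[FW]{FW} J.~L.~Friedman and D.~M.~Witt, \emph{Homotopy is not isotopy for
homeomorphisms of 3-manifolds}, Topology 25 (1986).

\bibitem[Fuk]{Fuk} K.~Fukaya, \emph{Application of Floer homology of Lagrangian
submanifolds to symplectic topology}, in: Morse theoretic methods in nonlinear
analysis and in symplectic topology, Springer, 2006.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian
intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

\bibitem[HW]{HW} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class
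groups of 3-manifolds}, Duke Math. J. 155 (2010).

\bibitem[Hen]{Hen} H.~Hendriks, \emph{Applications de la th\'eorie d'obstruction en
dimension 3}, M\'em. Soc. Math. France 53 (1977).

\bibitem[HL]{HL} S.~Hu and F.~Lalonde, \emph{A relative Seidel morphism and the
Albers map}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[HLL]{HLL} S.~Hu, F.~Lalonde and R.~Leclercq, \emph{Homological Lagrangian
monodromy}, Geom. Topol. 15 (2011).

\bibitem[KMT]{KMT} R.~Kirby, P.~Melvin and P.~Teichner, \emph{Cohomotopy sets of
4-manifolds}, Geom. Topol. Monogr. 18 (2012).

\bibitem[McC]{McC} D.~McCullough, \emph{Topological and algebraic automorphisms of
3-manifolds}, in: Groups of self-equivalences and related topics, Lecture Notes in
Math. 1425, Springer, 1990.

\bibitem[Pas]{Pas} D.~S.~Passman, \emph{The algebraic structure of group rings},
Wiley, 1977.

\bibitem[Por]{Por} N.~Porcelli, \emph{Families of relatively exact Lagrangians,
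free loop spaces and generalised homology}, arXiv:2202.09677.

\bibitem[Sei]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz
theory}, European Mathematical Society, 2008.

\bibitem[Tei]{Tei} P.~Teichner, \emph{Topological four-manifolds with finite
fundamental group}, Ph.D. thesis, Mainz, 1992.

\bibitem[Yau]{Yau} M.-L.~Yau, \emph{Monodromy and isotopy of monotone Lagrangian
tori}, Math. Res. Lett. 16 (2009).

\end{thebibliography}
\end{document}
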